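\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\S{\mathbb{S}}
\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{The Zakharov system in $\R^{3+1}$ at the critical regularity}
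\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov system in three space dimensions is locally well-posed for arbitrary data in the critical space $L^2\times H^{-\frac12}\times H^{-\frac32}$, the endpoint left open by Bejenaru and Herr. The proof uses the trilinear restriction estimate in $\R^4$ on the parallelepipeds that Bejenaru and Chan associate to surfaces with degenerate curvature. For the form that arises here we avoid any loss in the curvature parameter. As an application, the Klein--Gordon--Schr\"odinger system is globally well-posed in the same space.
\end{abstract}

\maketitle

\section{Introduction}

Let $u:\R\times\R^d\to\C$ and $n:\R\times\R^d\to\R$. The Zakharov system \cite{Za}, a model for Langmuir waves in a plasma, is
\begin{equation}\label{Z}
i\partial_tu+\Delta u=nu,\qquad \partial_t^2n-\Delta n=\Delta|u|^2 .
\end{equation}
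We measure $(u,n,\partial_tn)$ in the space $\calH^{s,l}=H^s\times H^l\times H^{l-1}$. In terms of $N=n+i|\nabla|^{-1}\partial_tn$, the second equation reads $(i\partial_t-|\nabla|)N=|\nabla||u|^2$. At high frequencies the term $|\nabla|N$ is of lower order, and without it the system is invariant under
\[
u\mapsto\lambda^{\frac32}u(\lambda^2t,\lambda x),\qquad N\mapsto\lambda^2N(\lambda^2t,\lambda x).
\]
On this basis Ginibre, Tsutsumi and Velo \cite{GTV} identified $(s,l)=(\frac{d-3}2,\frac{d-4}2)$ as the critical regularity. In the physical dimension this leads to the following question.

\begin{problem}\label{prob}
Is \eqref{Z} locally well-posed in $L^2\times H^{-\frac12}\times H^{-\frac32}$ when $d=3$?
\end{problem}

For $d=2,3$, Bourgain and Colliander \cite{BoCo} proved well-posedness in the energy space, and \cite{GTV} reaches $(s,l)=(\frac12,0)$. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} obtained $(s,l)=(0,-\frac12)$ for $d=2$. For $d\geq4$ the subcritical theory is in \cite{GTV}, and the critical point is covered by Candy, Herr and Nakanishi \cite{CHN}. For $d=3$, Bejenaru and Herr came arbitrarily close to the critical point.

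\begin{theo}[\cite{BeHe}]\label{BH}
Let $d=3$. The system \eqref{Z} is locally well-posed in $\calH^{s,l}$ if $l>-\frac12$, $2s>l+\frac12$ and $l\leq s\leq l+1$.
\end{theo}

Sanwal \cite{Sa} later widened the range of $s-l$. As far as we know, Problem \ref{prob} has remained open. We answer it by allowing equality in the first two conditions of Theorem \ref{BH}. From now on $d=3$.

\begin{theo}\label{mainT}
Assume that
\begin{equation}\label{range}
l\geq-\tfrac12,\qquad 2s\geq l+\tfrac12,\qquad l<s<l+1;
\end{equation}
in particular $(s,l)=(0,-\frac12)$ is allowed. Every point of $\calH^{s,l}$ has a neighborhood $\mathcal U$ and a time $T>0$ such that, for all data in $\mathcal U$, the system \eqref{Z} has a solution $(u,n,\partial_tn)\in C([0,T];\calH^{s,l})$. The solution is unique in the class $Z^{s,l}$ of Section \ref{spaces}, it is a Lipschitz function of the data in $\mathcal U$, and it conserves $\|u(t)\|_{L^2}$.
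\end{theo}

The product $nu$ is understood as the distributional limit of $(P_{\leq M}n)u$ as $M\to\infty$. We make no claim about unconditional uniqueness or about the long time behavior of \eqref{Z}.

The link with restriction theory is as follows. The critical interaction involves two Schr\"odinger waves and one acoustic wave, all at frequency $\lambda\gg1$. After parabolic rescaling they live on two unit pieces of the paraboloid and on the cone $\tau=-\nu|\eta|$, whose curvature has size $\nu=\lambda^{-1}$. This is the degenerate setting of Bejenaru and Chan \cite{BeCh}. Their idea is to tile space-time by the largest parallelepipeds $P$ on which no wave disperses, here of size $\nu^{-1}\times1\times1\times1$. They place the product of the waves in $L^1(P)$, and record the effect of curvature as $\ell^p$ summability in $P$ with $p>\frac{14}{15}$. An exponent $p<1$ leaves room to pass from free waves to solutions of a nonlinear equation. Bejenaru, Borges and Chan \cite{BeBoCh} developed such a transference for the quadratic NLS; a bilinear predecessor is due to Candy and Herr \cite{CaHe}.

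We follow this strategy, and three further ingredients are needed. First, the constant in \cite{BeCh} is $O(\nu^{-\epsilon})$, and a critical problem tolerates no loss. In Lemma \ref{cellL} we remove the loss for our trilinear form by splitting the Schr\"odinger waves in time frequency, at the scale dual to the long side of $P$. Second, we cut the Schr\"odinger waves only parallel to the long side of $P$. That is, we measure their quadratic variation in a space variable, while the variation of the acoustic wave is measured in time. Third, transversality fails when the two Schr\"odinger frequencies are opposite, and every dyadic angle near this configuration is critical. We sum over the angles using a gain for waves which are not spread out at the given angular scale.

The same estimates apply to the Klein--Gordon--Schr\"odinger system
\begin{equation}\label{KGS}
i\partial_tu+\Delta u=nu,\qquad \partial_t^2n-\Delta n+n=-|u|^2 .
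\end{equation}
Colliander, Holmer and Tzirakis \cite{CHT} proved that \eqref{KGS} is globally well-posed in $\calH^{0,0}$. Pecher \cite{Pe} extended this to $\calH^{0,-\frac12+\epsilon}$; see also \cite{BoCh}. We obtain the endpoint.

\begin{corol}\label{corK}
For all data in $\calH^{0,-\frac12}$, the system \eqref{KGS} has a solution in $C([0,\infty);\calH^{0,-\frac12})$. It depends continuously on the data, and is unique among solutions for which $u$ belongs, locally in time, to the space $S^0$ of Section \ref{spaces}.
\end{corol}

\subsection{Supporting results}
Our main external input is Bejenaru's restriction theorem for $k$ hypersurfaces in $\R^{k+1}$. We use $k=3$, and also $k=2$, which goes back to Tao \cite{Tao} and Lee \cite{Lee}.

\begin{theo}[{\cite[Theorem 1.2]{Be}}]\label{Be}
Let $\Sigma_1,\dots,\Sigma_k\subset\R^{k+1}$ be bounded smooth graphs, with extension operators $E_i$, unit normals $\mathbf n_i$ and second fundamental forms $\mathrm{II}_i$. Assume that, for every choice of one point on each surface,
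\begin{equation}\label{hyp}
|\mathbf n_1\wedge\dots\wedge\mathbf n_k|\geq c,\qquad |\mathrm{II}_i(\mathbf e,\mathbf e)|\geq c,\quad i=1,\dots,k,
\end{equation}
where $\mathbf e$ is a unit vector orthogonal to all the normals. Then
\[
\Big\|\prod_{i=1}^kE_if_i\Big\|_{L^p(\R^{k+1})}\les\prod_{i=1}^k\|f_i\|_{L^2(\Sigma_i)},\qquad p>\frac{2(2k+1)}{k(2k-1)}.
\]
The constant depends on $p$, on $c$, and on bounds for the diameters and for finitely many derivatives of the graphs.
\end{theo}

The threshold is $\frac53$ for $k=2$ and $\frac{14}{15}$ for $k=3$. The curvature hypothesis in \cite{Be} is a lower bound for the product of the two quantities in \eqref{hyp}, which is equivalent.

We also use three classical linear results, see \cite{St,KeTa}. By the Tomas--Stein theorem, an extension operator maps $L^2$ to $L^6$ if one principal curvature is bounded below, and to $L^4$ if two are. Next, $\|e^{it|\nabla|}f\|_{L^4(\R^{3+1})}\les\|f\|_{\dot H^{1/2}}$. Finally, the homogeneous and inhomogeneous Strichartz estimates for $e^{it\Delta}$ hold for all admissible pairs, that is, for $\frac2q+\frac3r=\frac32$ and $2\leq q\leq\infty$.

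\subsection{Notation}
The constants in $\les$ and $\approx$ never depend on frequencies, modulations, angles or $\nu$. The operators $P_\lambda$, $\lambda\in2^\Z$, are smooth Littlewood--Paley projections to $\frac\lambda2\leq|\xi|\leq2\lambda$. For the acoustic component we write $N_1=P_{\leq1}N$, and $N_\mu=P_\mu N$ for dyadic $\mu\geq2$. We set
\[
\calE g=\int e^{i(x\cdot\xi-t|\xi|^2)}g(\xi)\,d\xi,\quad
\calW_\nu h=\int e^{i(x\cdot\eta-\nu t|\eta|)}h(\eta)\,d\eta,\quad
\calI(N,u,v)=\int_{\R^4}Nu\bar v\,dt\,dx .
\]
For $g\in L^2(\R^3)$ and $\omega\in\S^2$ we let $g^*(\omega)=(\int_0^\infty|g(r\omega)|^2r^2dr)^{1/2}$, so that $\|g^*\|_{L^2(\S^2)}=\|g\|_{L^2}$.

\section{Tools from differential geometry}\label{geom}

This section describes the frequency configurations that an affine change of variables brings within reach of Theorem \ref{Be}. Let $0<\theta\les m\les1$ and $\omega\in\S^2$. Let $D$ be the linear map of $\R^3$ that multiplies $\omega$ by $\theta^2$ and $\omega^\perp$ by $\theta$.

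\begin{defin}
A \emph{cell} of aperture $\theta$ is a triple of sets $\Omega_1,\Omega_2,\Omega_3\subset\R^3$ such that each $D^{-1}\Omega_i$ has diameter $O(1)$, and such that all $(\eta,\xi,\xi')\in\Omega_1\times\Omega_2\times\Omega_3$ satisfy
\begin{gather}
|\eta|\approx m,\qquad|\xi|\approx|\xi'|\approx1,\qquad |\eta\wedge\omega|+|\xi\wedge\omega|+|\xi'\wedge\omega|\les\theta,\label{C1}\\
|\xi\wedge\xi'|\ges\theta,\qquad \eta\cdot(\xi'-\xi)\ges|\eta|\,|\xi'-\xi| .\label{C2}
\end{gather}
\end{defin}

Given a cell and $\nu>0$, we put $\varepsilon=\nu/m$ and $\gamma=\varepsilon\theta^2$. We assume throughout that $\varepsilon$ is small in terms of the constants in the definition. We rescale by
\begin{equation}\label{sharp}
N^\sharp(t,y)=\theta^{-2}N(\gamma^{-1}t,D^{-1}y),\qquad u^\sharp(t,y)=\gamma^{-\frac12}\theta^{-1}u(\gamma^{-1}t,D^{-1}y),
\end{equation}
and define $v^\sharp$ like $u^\sharp$. Since $\det D=\theta^4$, we have $\calI(N^\sharp,u^\sharp,v^\sharp)=\calI(N,u,v)$. When $\theta=m=1$, the unit cubes in $(t,y)$ are the parallelepipeds $P$ of the introduction.

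\begin{lemma}\label{geoL}
Let $h,g,g'$ be supported in $\Omega_1,\Omega_2,\Omega_3$, and let $N=\calW_\nu h$, $u=\calE g$, $v=\calE g'$.
\begin{enumerate}
\item[(i)] The time frequencies of $N^\sharp$ lie in an interval of length $O(1)$ independent of $h$, and
\[
\|N^\sharp\|_{L^\infty_tL^2_y}+\|N^\sharp\|_{L^6}\les\|h\|_{L^2}.
\]
\item[(ii)] If $|\xi|^2$ varies by at most $\gamma$ on the support of $g$, and also on the support of $g'$, then $|u^\sharp|\les\|g\|_{L^2}$, $|v^\sharp|\les\|g'\|_{L^2}$ and
\[
\|N^\sharp u^\sharp v^\sharp\|_{L^{19/20}}\les\|h\|_{L^2}\|g\|_{L^2}\|g'\|_{L^2}.
\]
\item[(iii)] Write $u^\sharp=\int e^{it\tau}U_\tau(y)\,d\tau$ and $v^\sharp=\int e^{it\tau}V_\tau(y)\,d\tau$. There are $a_\tau,b_\tau\geq0$ with $\|a\|_{L^2(\R)}\les\|g\|_{L^2}$ and $\|b\|_{L^2(\R)}\les\|g'\|_{L^2}$, such that
\[
\|U_\tau\|_{L^4\cap L^\infty}\les a_\tau,\qquad\|V_\tau\|_{L^4\cap L^\infty}\les b_\tau,\qquad\|U_\tau V_{\tau'}\|_{L^{7/4}}\les a_\tau b_{\tau'}.
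\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\tau,\zeta)$ be dual to $(t,y)$, and put $\phi(\zeta)=m\theta^{-2}|D\zeta|$ and $\psi(\zeta)=\theta^{-2}|D\zeta|^2$. The functions $N^\sharp,u^\sharp,v^\sharp$ are extensions from
\[
\Sigma_1=\{\tau+\phi(\zeta)=0,\ D\zeta\in\Omega_1\},\qquad\Sigma_i=\{\varepsilon\tau+\psi(\zeta)=0,\ D\zeta\in\Omega_i\},\quad i=2,3.
\]
The normals at the points corresponding to $\eta,\xi,\xi'$ are parallel to
\[
(1,\nabla\phi),\qquad(\varepsilon,p),\qquad(\varepsilon,p'),\qquad\text{where } p=2\theta^{-2}D\xi,\quad p'=2\theta^{-2}D\xi'.
\]
By \eqref{C1}, $|\nabla\phi|\les1$ and $|p|\approx|p'|\approx1$. The derivatives of $\phi$ of order $j\geq2$ are $O((\theta/m)^{j-2})$, and $\psi$ is quadratic with bounded Hessian. Thus each surface is a uniformly smooth graph near each of its points. Surface measure is comparable to $d\zeta$ on $\Sigma_1$ and to $\varepsilon^{-1}d\zeta$ on $\Sigma_2,\Sigma_3$. With the normalization \eqref{sharp}, the three densities therefore have $L^2$ norms comparable to those of $h,g,g'$.

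We now check \eqref{hyp}. Since $\varepsilon$ is small, it is enough to do so with $\varepsilon$ replaced by $0$ in the normals. We have $|D\xi\wedge D\xi'|\ges\theta^3|\xi\wedge\xi'|$, so $|p\wedge p'|\ges1$ by \eqref{C2}. This gives transversality.

Every $\zeta_*\perp p$ satisfies $|D\zeta_*|\approx\theta|\zeta_*|$. This is clear if $\theta\approx1$. If $\theta$ is small, then $|p\cdot\omega|\approx1$, and hence $|\zeta_*\wedge\omega|\ges|\zeta_*|$. The same holds for $p'$. Consequently
\begin{equation}\label{ell}
\nabla^2\psi(\zeta_*,\zeta_*)=2\theta^{-2}|D\zeta_*|^2\approx|\zeta_*|^2\qquad\text{if }\zeta_*\perp p\text{ or }\zeta_*\perp p'.
\end{equation}
Let $\mathbf e=(\tau_*,\zeta_*)$ be a unit vector orthogonal to the three normals. Then $|\zeta_*|\approx1$, so \eqref{ell} is the curvature condition for $\Sigma_2$ and $\Sigma_3$. Moreover $D\zeta_*\perp\xi'-\xi$, so \eqref{C2} gives
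\[
\nabla^2\phi(\zeta_*,\zeta_*)=\frac{m\,|D\zeta_*\wedge\eta|^2}{\theta^2|\eta|^3}\approx1 .
\]
By uniform smoothness, \eqref{hyp} persists on patches of a fixed small size around the chosen points.

For $\eta,\eta'\in\Omega_1$ we have $|(\eta+\eta')\cdot(\eta-\eta')|\les\theta^2$. Hence $\phi$ varies by $O(1)$, and $\Sigma_1$ is covered by $O(1)$ patches. Plancherel's theorem and the Tomas--Stein theorem give (i). In (ii) the relevant parts of $\Sigma_2,\Sigma_3$ are also covered by $O(1)$ patches. We apply the Cauchy--Schwarz inequality and Theorem \ref{Be} with $k=3$.

In (iii), $U_\tau$ and $V_{\tau'}$ are extensions from slices of $\Sigma_2$ and $\Sigma_3$. These are bounded parts of level sets of $\psi$ in $\R^3$, with normals $p$ and $p'$. Let $a_\tau,b_{\tau'}$ be the $L^2$ norms of the densities on the slices; the coarea formula gives the bounds for $a$ and $b$. By \eqref{ell} and $|p\wedge p'|\ges1$, the Tomas--Stein theorem and Theorem \ref{Be} with $k=2$ apply.
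\end{proof}

\section{Function spaces}\label{spaces}

\subsection{Profiles and waves}
A \emph{profile} is a right-continuous map $g:\R\to L^2(\R^3)$ with
\[
\|g\|_{V^2}=\sup_z\|g(z)\|_{L^2}+\sup_{z_0<\dots<z_k}\Big(\sum_j\|g(z_j)-g(z_{j-1})\|_{L^2}^2\Big)^{\frac12}<\infty .
\]
A \emph{step profile} is a finite sum $g=\sum_J1_Jg_J$ over disjoint intervals, possibly unbounded. For such a profile we let $\|g\|_{\ell^a}$ be the $\ell^a$ norm of the numbers $\|g_J\|_{L^2}$. Then $\|g\|_{V^2}\les\|g\|_{\ell^2}$.

Conversely, a profile with $\|g\|_{V^2}\leq1$ is a uniformly convergent sum of step profiles,
\begin{equation}\label{dec}
g=\sum_{k\geq0}g^k,\qquad\|g^k\|_{\ell^2}\les1,\qquad\|g^k\|_{\ell^\infty}\les2^{-k};
\end{equation}
see \cite[Section 2]{HHK}. To obtain this, approximate $g$ by starting a new step each time it has moved by $2^{-k}$. This produces $O(4^k)$ steps, and $g^k$ is the difference of two consecutive approximations. Supports in $\R^3$ are preserved. If $g$ vanishes outside an interval, we may assume that each $g^k$ does too. Note that $\sum_k\|g^k\|_{\ell^a}\les_a1$ for every $a>2$.

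Let $e$ be one of the six vectors $\pm e_1,\pm e_2,\pm e_3$. We attach to profiles $h$ and $g$ the functions
\[
N(t,x)=\calW_\nu[h(t)](t,x),\qquad u(t,x)=\calE[g(x\cdot e)](t,x).
\]
We call $N$ an \emph{acoustic wave} of frequency $m$ if the values of $h$ are supported in $\frac m2\leq|\eta|\leq2m$. We call $u$ a \emph{lateral wave} of frequency $\lambda$ if the values of $g$ are supported in $\{|\xi|\leq10\lambda,\ \xi\cdot e\geq\lambda/10\}$. Norms of a wave are those of its profile, and a \emph{step wave} is a wave with a step profile. Using $x\cdot e$ as the evolution variable is an idea from the theory of Schr\"odinger maps, see \cite{BIKT}.

Fix a Schwartz function $\varphi$ on $\R$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. For a wave $w$ of either type, $Q_Lw$ is obtained by convolving the profile with $L\varphi(L\,\cdot)$. The space-time frequencies of $Q_LN$ and $Q_Lu$ have the form
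\begin{equation}\label{supp}
(-\nu|\eta|+\sigma,\eta)\quad\text{and}\quad(-|\xi|^2,\xi+\sigma e),\qquad|\sigma|\leq L,
\end{equation}
with $\eta,\xi$ in the supports of the profiles. The profile of $Q_Lw$ is an average of translates of the profile of $w$. Hence an estimate for step waves in terms of the values $g_J$ remains true when $Q_L$ is inserted.

\begin{lemma}\label{basic}
Let $N$ be an acoustic wave of frequency $m$, let $u$ be a lateral wave of frequency $\approx1$, and let $w$ be either of them. Then
\begin{gather}
\|w-Q_Lw\|_{L^2}\les L^{-\frac12}\|w\|_{V^2},\label{mod}\\
\|N\|_{L^4_xL^\infty_t}\les m^{\frac34}\|N\|_{V^2},\qquad\|u\|_{L^4_xL^2_t}+\|u\|_{L^4}\les\|u\|_{V^2}.\label{L4}
\end{gather}
For step waves, \eqref{L4} holds with $\ell^4$ in place of $V^2$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, the $L^2$ norm of a wave is comparable to the $L^2(\R;L^2)$ norm of its profile $g$. Also $\int\|g(z+z')-g(z)\|_{L^2}^2dz\leq|z'|\|g\|_{V^2}^2$. This gives \eqref{mod}.

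For constant profiles, the first bound in \eqref{L4} does not depend on $\nu$. It follows from the $L^4$ estimate for $e^{it|\nabla|}$ and Bernstein's inequality in $t$. The $L^4_xL^2_t$ bound follows from Plancherel's theorem in $t$, Minkowski's inequality and the Tomas--Stein theorem on spheres. Bernstein's inequality in $t$ then gives the $L^4$ bound. For step waves we sum fourth powers over the steps, and in general we use \eqref{dec}.
\end{proof}

The next lemma takes the place of the estimate of \cite{BeCh}. Its proof occupies Section \ref{last}.

\begin{lemma}\label{cellL}
Let $N$ be an acoustic step wave with bounded time support, and let $u,v$ be lateral step waves. Assume that their values $h_J,g_J,g'_J$ are supported in the sets $\Omega_1,\Omega_2,\Omega_3$ of a cell of aperture $\theta$, and that $\nu/m$ is small. Put
\[
\beta_1=\theta^{-2}\max_J\|h_J\|_{L^1},\qquad\beta_2=\theta^{-1}\max_J\|g_J^*\|_{L^1(\S^2)},\qquad\beta_3=\theta^{-1}\max_J\|(g_J')^*\|_{L^1(\S^2)}.
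\]
Then, with $\delta=\frac1{224}$,
\begin{equation}\label{cell}
|\calI(N,u,v)|\les\big(\|N\|_{\ell^2}\|u\|_{\ell^2}\|v\|_{\ell^2}\big)^{1-\delta}(\beta_1\beta_2\beta_3)^\delta .
\end{equation}
\end{lemma}

By the Cauchy--Schwarz inequality, each $\beta_i$ is bounded by a constant times the $\ell^\infty$ norm of the corresponding wave.

\subsection{The resolution space}
For $\lambda\in2^\Z$ we consider decompositions $u=u^0+\sum_eu^e$. Here $u^0$ has spatial frequencies in $\frac\lambda{20}\leq|\xi|\leq20\lambda$. Each $u^e$ is a lateral wave of frequency $\lambda$ and direction $e$, and the Fourier transform in $z$ of its profile is supported in $|\sigma|\leq\frac\lambda{20}$. Taking the infimum over these decompositions, we define
\begin{align*}
[u]_\lambda&=\inf\Big(\lambda\|u^0\|_{L^2}+\sup_{L>0}L^{\frac12}\|1_{\{|D_t|\geq L\}}u^0\|_{L^2}+\sum_e\|u^e\|_{V^2}\Big),\\
\|u\|_{S_\lambda}&=[u]_\lambda+\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tL^6_x}.
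\end{align*}
Elements of $S_\lambda$ have spatial frequency $\approx\lambda$. The spaces $S_\lambda$ are related to each other by the scaling $u\mapsto\lambda^{3/2}u(\lambda^2t,\lambda x)$. We write $\calR F(t)=\int_{-\infty}^te^{i(t-t')\Delta}F(t')\,dt'$.

\begin{lemma}\label{lin}
If $(q,r)$ is admissible and $F\in L^1_tL^2_x$, then
\begin{gather}
\|e^{it\Delta}P_\lambda f\|_{S_\lambda}\les\|P_\lambda f\|_{L^2},\qquad\|\calR P_\lambda G\|_{S_\lambda}\les\|P_\lambda G\|_{L^{q'}_tL^{r'}_x},\label{lin1}\\
\|\calR P_\lambda F\|_{S_\lambda}\les\sup\{|\la P_\lambda F,v\ra|:\|v\|_{S_\lambda}\leq1\}.\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
We scale to $\lambda=1$ and work with spatial frequencies in the larger annulus $\frac14\leq|\eta|\leq4$. A free solution is a sum of six lateral waves with constant profiles, which gives the first estimate. The main claim is that, for Schwartz functions $F$ with such frequencies,
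\begin{equation}\label{lin3}
[\calR F]_1\les\sup\{|\la F,v\ra|:\|v\|_{S_1}\leq1\}.
\end{equation}
The symbol of $\calR$ is $(i(\tau+|\eta|^2)+0)^{-1}$. Choose functions $\pi_e\in C_c^\infty(\R^4)$ supported where $\eta\cdot e\geq\frac18$, $|\eta|\leq5$ and $|\tau+|\eta|^2|$ is small. We arrange that $\pi_0=1-\sum_e\pi_e$ vanishes near the part of the paraboloid over the annulus. Put $u^0=\pi_0(D)\calR F$ and $u^e=\pi_e(D)\calR F$, where in this proof $D=D_{t,x}$.

Let $u^0_L$ be the part of $u^0$ with $\la\tau\ra\approx L$. By Plancherel's theorem, $L^{1/2}\|u^0_L\|_{L^2}=\la F,v\ra$ for some $v$ with $\la\tau\ra\approx L$, frequencies in the annulus, and $\|v\|_{L^2}\les L^{-1/2}$. Bernstein's inequality gives $\|v\|_{S_1}\les1$. This bounds the contribution of $u^0$.

On the support of $\pi_e$ we use the coordinates $(\tau,\eta)=(-|\xi|^2,\xi+\sigma e)$. The Jacobian is $2\xi\cdot e$, and $\tau+|\eta|^2=\sigma(2\xi\cdot e+\sigma)$. Thus $u^e$ is a lateral wave. Up to a constant factor, its profile is $g(z)=\int_{-\infty}^zf(z')\,dz'$, where
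\[
f(z,\xi)=\int e^{iz\sigma}(\chi\widehat F)(-|\xi|^2,\xi+\sigma e)\,d\sigma,\qquad\chi=\frac{2\xi\cdot e}{2\xi\cdot e+\sigma}\,\pi_e\in C_c^\infty .
\]
By duality, $\|g\|_{V^2}$ is controlled by the supremum of $|\int\la f(z),g'(z)\ra dz|$ over the profiles $g'$ of lateral step waves $w$ in the direction $e$ with $\|w\|_{\ell^2}\leq1$. This integral is a constant multiple of $\la F,v\ra$ with $v=\bar\chi(D)w$. Now $v$ is an average of space-time translates of $w$. So it is a lateral wave with $\|v\|_{V^2}\les1$, and it has the required support in $\sigma$. Since $|w|^2\leq\sum_J|\calE g'_J|^2$, the Strichartz estimates bound $w$, and hence $v$, in $L^\infty_tL^2_x\cap L^2_tL^6_x$. This proves \eqref{lin3}.

The second estimate in \eqref{lin1} follows from \eqref{lin3}, the Strichartz estimates and density. It also holds for $\calR^*G$, because $\calR^*G+\calR G$ is a free solution with data bounded by $\|G\|_{L^{q'}_tL^{r'}_x}$. The identity $\la\calR F,G\ra=\la F,\calR^*G\ra$ then controls the Strichartz norms in \eqref{lin2}. The passage to $F\in L^1_tL^2_x$ is again by density.
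\end{proof}

Let $\Lambda$ be a Fourier multiplier whose symbol is smooth, radial, positive, and equal to $|\eta|$ for $|\eta|\geq1$. With $N=n+i\Lambda^{-1}\partial_tn$, the system \eqref{Z} is equivalent to
\begin{equation}\label{Z2}
(i\partial_t+\Delta)u=(\Re N)u,\qquad(i\partial_t-\Lambda)N=-\Lambda^{-1}\Delta|u|^2-\Lambda^{-1}(\Delta+\Lambda^2)\Re N .
\end{equation}
Let $\|N\|_W$ be the $V^2$ norm of the map $t\mapsto e^{it\Lambda}N(t)$. For $\mu\geq2$, $N_\mu$ is an acoustic wave with $\nu=1$, and its $V^2$ norm is a constant multiple of $\|N_\mu\|_W$. We define the Banach spaces $S^s\subset C(\R;H^s)$ and $W^l\subset C(\R;H^l)$ by
\[
\|u\|_{S^s}^2=\sum_{\lambda\in2^\Z}\la\lambda\ra^{2s}\|P_\lambda u\|_{S_\lambda}^2,\qquad\|N\|_{W^l}^2=\sum_{\mu\geq1}\mu^{2l}\|N_\mu\|_W^2 .
\]
Put $Z^{s,l}=S^s\times W^l$. A solution on $[0,T]$ is in this class if $(u,N)$ is the restriction of an element of $Z^{s,l}$.

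\section{Main Argument}

Theorem \ref{mainT} is a consequence of the following estimate for dyadic pieces.

\begin{prop}\label{mainP}
There is $\mu_0$ with the following property. Let $N$ be an acoustic wave with $\nu=1$, frequency $\mu\geq\mu_0$ and bounded time support. Let $u\in S_{\lambda_1}$ and $v\in S_{\lambda_2}$, and put $\lambda=\max(\lambda_1,\lambda_2)$, $\lambda'=\min(\lambda_1,\lambda_2)$. Then
\begin{equation}\label{dy}
\mu^{\frac12}|\calI(N,u,v)|\les\Big(\frac\mu\lambda\Big)^{\frac14}\Big(\frac{\lambda'}\lambda\Big)^{\frac12}\|N\|_{V^2}\|u\|_{S_{\lambda_1}}\|v\|_{S_{\lambda_2}} .
\end{equation}
\end{prop}

Here is the plan. Linear estimates dispose of the case $\lambda'\ll\lambda$ and of all terms with high modulation. We split what remains according to the angle between the frequency of $u$ and the opposite of the frequency of $v$. If this angle is bounded below, we cover the interaction by cells of one aperture and apply Lemma \ref{cellL}. If it is small, all apertures occur, and we sum over them using the factors $\beta_i$.

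We normalize the three norms in \eqref{dy} to be $1$. All integrals below converge absolutely, because $N\in L^2$ and $u,v\in L^4$. The expansions \eqref{dec} converge in these same spaces.

\subsection{Reduction to lateral waves}
Suppose that $\lambda_1\ll\lambda_2$; the case $\lambda_2\ll\lambda_1$ is treated in the same way. The form vanishes unless $\mu\approx\lambda$. Let $L=c\lambda^2$ with $c$ small, and let $\Pi$ be convolution in $t$ with $L\varphi(L\,\cdot)$. The lateral components of $u$ have time frequencies $O(\lambda_1^2)$, so $\|u-\Pi u\|_{L^2}\les\lambda^{-1}$. If $\mu_0$ is large, the time frequencies of $Q_LN\cdot\Pi u$ are at most $3L$ in size. This product is therefore orthogonal to the lateral components of $v$. It follows that
\begin{align*}
|\calI(N,u,v)|\les{}&\|N\|_{L^\infty_tL^2_x}\|u-\Pi u\|_{L^2_tL^3_x}\|v\|_{L^2_tL^6_x}+\|N-Q_LN\|_{L^2}\|u\|_{L^2_tL^\infty_x}\|v\|_{L^\infty_tL^2_x}\\
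&+\|N\|_{L^\infty_tL^2_x}\|u\|_{L^2_tL^\infty_x}\|v^0\|_{L^2}.
\end{align*}
By Bernstein's inequality and \eqref{mod}, each term is $O(\lambda_1^{1/2}\lambda^{-1})$. This proves \eqref{dy} in this case.

From now on $\lambda_1\approx\lambda_2$, and the form vanishes unless $\mu\les\lambda$. We replace each of the three functions $w$ by $\lambda^{-3/2}w(\lambda^{-2}t,\lambda^{-1}x)$. This preserves their norms and multiplies $\calI$ by $\lambda^{1/2}$. Now $u,v$ have frequency $\approx1$, while $N$ has frequency $m=\mu/\lambda\les1$ and speed $\nu=\lambda^{-1}$. The ratio $\nu/m\leq\mu_0^{-1}$ is as small as we like, and $\mu_0$ is chosen after all other constants. We have to show that
\begin{equation}\label{unit}
|\calI(N,u,v)|\les m^{-\frac14}.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{hol}
|\calI(N,u,v)|\leq\|N\|_{L^4_xL^\infty_t}\|u\|_{L^2}\|v\|_{L^4_xL^2_t},
\end{equation}
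and the same holds with $u$ and $v$ exchanged. The components $u^0,v^0$ are bounded in $L^2$, and hence in $L^4_xL^2_t$ by the inequalities of Minkowski and Bernstein. By \eqref{L4}, all terms containing $u^0$ or $v^0$ are $O(1)$. So we may assume that $u$ and $v$ are lateral waves.

\subsection{High modulations}
We write $\calI_L(N,u,v)=\calI(Q_LN,Q_Lu,Q_Lv)$. Let $L_0=c_0m^2$ with $c_0$ small. We may assume that $\nu m\leq L_0\leq1$. The difference $\calI-\calI_{L_0}$ equals
\[
\calI(N,u-Q_{L_0}u,v)+\calI(N,Q_{L_0}u,v-Q_{L_0}v)+\sum_{L}\calI(Q_{2L}N-Q_LN,Q_{L_0}u,Q_{L_0}v),
\]
where $L=2^jL_0$, $j\geq0$. The first two terms are $O(m^{3/4}L_0^{-1/2})=O(m^{-1/4})$, by \eqref{hol} and Lemma \ref{basic}.

The function $Q_{2L}N-Q_LN$ is $O(L^{-1/2})$ in $L^2$. Its time frequencies are $O(L)$, so it is also $O(1)$ in $L^2_xL^\infty_t$. By \eqref{L4}, the corresponding term is $O(\min(1,L^{-1/2}))$. The sum is therefore $O(1+|\log m|)$, and it remains to prove \eqref{unit} for $\calI_{L_0}$.

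By \eqref{supp}, only those frequencies $\eta,\xi,\xi'$ of the three profiles that satisfy
\begin{equation}\label{res}
|\eta-(\xi'-\xi)|\leq2L,\qquad\big||\xi'|^2-|\xi|^2-\nu|\eta|\big|\leq L
\end{equation}
contribute to $\calI_L$.

\subsection{The angular decomposition}
For $\kappa\subset\S^2$, let $w_\kappa$ be the wave obtained from $w$ by restricting the values of its profile to the cone over $\kappa$. Fix a small constant $\theta_0$. For $\theta=2^{-i}\theta_0$, $i\geq0$, let $\calK_\theta$ be nested partitions of $\S^2$ into sets of diameter $\approx\theta$, obtained by projecting dyadic squares from the faces of a cube.

As in \cite{TVV}, we use a Whitney decomposition. It writes $\{(\omega,\omega'):\omega'\neq-\omega\}$ as a disjoint union of products $\kappa\times\kappa'$ of two kinds:
\begin{itemize}
\item $O(1)$ \emph{regular} pairs, with $\operatorname{dist}(\kappa,-\kappa')\ges\theta_0$;
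\item for each $\theta$, \emph{backward} pairs $\kappa,\kappa'\in\calK_\theta$, with $\operatorname{dist}(\kappa,-\kappa')\approx\theta$.
\end{itemize}
We claim that, for waves with $V^2$ norm $O(1)$,
\begin{equation}\label{bil}
\Big(\sum\|Nu_\kappa\|_{L^2}^2\Big)^{\frac12}+\Big(\sum\|Nv_{\kappa'}\|_{L^2}^2\Big)^{\frac12}+\sum\|u_\kappa v_{\kappa'}\|_{L^2}\les\theta^{\frac34},
\end{equation}
where the sums run over all $\kappa,\kappa'\in\calK_\theta$ with $\operatorname{dist}(\kappa,-\kappa')\les\theta$. This is verified in Subsection \ref{bilS}. In particular, the remainder left by stopping the decomposition at scale $\theta$ tends to zero with $\theta$. Hence $\calI_{L_0}(N,u,v)$ is the sum of $\calI_{L_0}(N,u_\kappa,v_{\kappa'})$ over the regular and backward pairs.

\subsection{Regular pairs}
Fix a regular pair and assume that $u=u_\kappa$, $v=v_{\kappa'}$. Partition $\{|\xi|\approx1\}$ into $O(m^{-4})$ polar boxes of angular size $\approx c_1m$ and radial length $c_1m^2$. Split the profiles of $u$ and $v$ accordingly.

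Suppose that two boxes $\Omega_2,\Omega_3$ contribute to $\calI_{L_0}$. By \eqref{res}, their closures contain points $\xi_0,\xi_0'$ of the supports of the profiles with
\[
|\xi_0'-\xi_0|\approx m,\qquad\big||\xi_0'|-|\xi_0|\big|\les c_0m^2 .
\]
Thus each box has $O(1)$ partners, and the angle between $\xi_0$ and $\xi_0'$ is $\approx m$. Since the pair is regular, $|\xi_0\wedge\xi_0'|\approx m$. We may restrict the profile of $N$ to the $2L_0$-neighborhood $\Omega_1$ of $\Omega_3-\Omega_2$. If $c_0$ and $c_1$ are small, $\Omega_1$ lies within distance $\frac1{10}|\xi_0'-\xi_0|$ of $\xi_0'-\xi_0$. Then $(\Omega_1,\Omega_2,\Omega_3)$ is a cell of aperture $m$, with $\omega=\xi_0/|\xi_0|$.

Let $N^{k_1},u^{k_2},v^{k_3}$ be terms of the expansions \eqref{dec}. Lemma \ref{cellL} and H\"older's inequality give
\[
|\calI_{L_0}(N^{k_1},u^{k_2},v^{k_3})|\les2^{-\delta(k_1+k_2+k_3)}\sum_{\Omega_2\sim\Omega_3}\big(\|u^{k_2}_{\Omega_2}\|_{\ell^2}\|v^{k_3}_{\Omega_3}\|_{\ell^2}\big)^{1-\delta}\les2^{-\delta(k_1+k_2+k_3)}m^{-4\delta}.
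\]
Since $4\delta<\frac14$, the sum over $k_1,k_2,k_3$ satisfies \eqref{unit}.

\subsection{Backward pairs}
By \eqref{res}, these contribute only when $m\approx1$. So now $L_0\approx1$.

We first lower the modulation from $L_0$ to $\theta L_0$. The difference $\calI_{L_0}-\calI_{\theta L_0}$ is a sum of three terms, each with a factor of the form $(Q_{L_0}-Q_{\theta L_0})w$. This factor is $O(\theta^{-1/2})$ in $L^2$ by \eqref{mod}, and its angular pieces are orthogonal. We estimate the other two factors by \eqref{bil}. The backward pairs at scale $\theta$ then contribute $O(\theta^{1/4})$ in total, which is summable in $\theta$.

In $\calI_L(N,u_\kappa,v_{\kappa'})$ with $L\leq\theta L_0$, \eqref{res} allows us to replace $N$ by $N_{\kappa''}$, where $\kappa''$ is an $O(\theta)$-neighborhood of $\kappa'$. We are left with proving
\begin{equation}\label{back}
\sum_\theta\sum_{(\kappa,\kappa')}|\calI_{\theta L_0}(N_{\kappa''},u_\kappa,v_{\kappa'})|\les1 .
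\end{equation}

We begin with a single pair. For a step wave $w$ with values $g_J$, let $B_\theta(w)=\theta^{-1}\max_J\|g_J^*\|_{L^1(\S^2)}$. Let $w_1$ be an acoustic step wave and let $w_2,w_3$ be lateral step waves, with values supported in the cones over $\kappa'',\kappa,\kappa'$. We claim that, with $\delta'=\delta/10$,
\begin{equation}\label{pair}
|\calI_{\theta L_0}(w_1,w_2,w_3)|\les\prod_{i=1}^3\|w_i\|_{\ell^2}^{1-\delta'}B_\theta(w_i)^{\delta'} .
\end{equation}
We take $\theta_0$ dyadic, and let $L=K\theta^2L_0$ with $K$ dyadic, $1\leq K\leq\theta^{-1}$. Split the three profiles into spherical shells of width $\theta^2$. If $\theta_0$ is small, any three of the resulting sets form a cell of aperture $\theta$, with $\omega\in\kappa$. By the Cauchy--Schwarz inequality in the radial variable, $\beta_1\les B_\theta(w_1)$ on each shell. Clearly $\beta_i\leq B_\theta(w_i)$ for $i=2,3$. From \eqref{res} we obtain
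\[
|\eta|=|\xi|+|\xi'|+O(K\theta^2),\qquad|\xi'|-|\xi|=\nu+O(K\theta^2).
\]
So each shell of each wave belongs to $O(K^2)$ contributing triples. We apply Lemma \ref{cellL} and sum by H\"older's inequality, using $3(1-\delta)\geq2$. This yields
\begin{equation}\label{b1}
|\calI_L(w_1,w_2,w_3)|\les K^2\prod_{i=1}^3\|w_i\|_{\ell^2}^{1-\delta}B_\theta(w_i)^{\delta}.
\end{equation}
On the other hand, \eqref{mod} and the bilinear estimate \eqref{bila} below, with $a=2$, give for $K\geq2$
\begin{equation}\label{b2}
|(\calI_L-\calI_{L/2})(w_1,w_2,w_3)|\les L^{-\frac12}\theta\prod_{i=1}^3\|w_i\|_{\ell^2}\approx K^{-\frac12}\prod_{i=1}^3\|w_i\|_{\ell^2}.
\end{equation}
We take the geometric mean of \eqref{b1} and \eqref{b2}, with weights $\frac1{10}$ and $\frac9{10}$. It bounds $\calI_L-\calI_{L/2}$ by $K^{-1/4}$ times the right-hand side of \eqref{pair}. The term $K=1$ is covered by \eqref{b1}, since $B_\theta(w_i)\les\|w_i\|_{\ell^2}$. Summing in $K$ proves \eqref{pair}.

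To sum over all pairs we decompose by height, in the manner of the refined Strichartz inequalities, see \cite{BeVa}. Let $w$ be the $k$-th term in the expansion \eqref{dec} of $N$, $u$ or $v$, with values $g_J$. For $j\in\Z$, define $w^{\theta,j}$ by restricting each $g_J$ to the cone over
\[
\{\omega\in\S^2:\ 2^j\|g_J\|_{L^2}\leq\theta\,g_J^*(\omega)<2^{j+1}\|g_J\|_{L^2}\}.
\]
Then $w=\sum_jw^{\theta,j}$ for each $\theta$. Let $\tilde\kappa$ stand for $\kappa''$, $\kappa$ or $\kappa'$, according to the wave. We have
\begin{equation}\label{height}
B_\theta(w^{\theta,j}_{\tilde\kappa})\les2^{-|j|-k},\qquad\sum_\theta\sum_{(\kappa,\kappa')}\|w^{\theta,j}_{\tilde\kappa}\|_{\ell^2}^2\les1 .
\end{equation}
For $j\leq0$ the first bound holds because $\tilde\kappa$ has measure $O(\theta^2)$. For $j>0$ it holds because $g_J^*\leq2^{-j}\theta(g_J^*)^2/\|g_J\|_{L^2}$ on the level set. The second bound holds because the sets $\tilde\kappa$ at one scale have bounded overlap and, for fixed $j$, the level sets for different $\theta$ are disjoint.

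We insert these decompositions into \eqref{back} and apply \eqref{pair}. By \eqref{height} and H\"older's inequality, with $3(1-\delta')\geq2$, the left-hand side of \eqref{back} is at most a constant times
\[
\Big(\sum_{k\geq0}\sum_{j\in\Z}2^{-\delta'(|j|+k)}\Big)^3\les1 .
\]
Proposition \ref{mainP} is thus proved, except for the bilinear estimates.

\subsection{Argument for \eqref{bil}}\label{bilS}
For step waves, $2\leq a\leq4$ and $\kappa,\kappa'$ as in \eqref{bil}, we show that
\begin{equation}\label{bila}
\|ww'\|_{L^2}\les\theta^{\frac4a-1}\|w\|_{\ell^a}\|w'\|_{\ell^a}\qquad\text{for any two of the waves }N,\ u_\kappa,\ v_{\kappa'}.
\end{equation}
The case $a=4$ follows from Lemma \ref{basic}. For $a=2$ we sum squares over the steps, so it is enough to treat constant profiles. By Plancherel's theorem and the Cauchy--Schwarz inequality, we need the bound $O(\theta^2)$, uniformly in $(\tau,\zeta)$, for
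\[
\int\delta_0(\tau+|\xi|^2+\nu|\zeta-\xi|)\,d\xi\qquad\text{and}\qquad\int\delta_0(\tau+|\xi|^2+|\zeta-\xi|^2)\,d\xi .
\]
Here $\delta_0$ is the Dirac mass, $|\xi|\approx1$, and $\xi$ lies in the cone over $\kappa$ or $\kappa'$. In the second integral $\zeta-\xi$ lies in the other cone. Along each ray in $\xi$, the argument of $\delta_0$ has at most two zeros, and its radial derivative there is $\ges1$. The rays fill a set of measure $O(\theta^2)$ in $\S^2$, so the case $a=2$ follows. Bilinear interpolation, with the intervals held fixed, gives \eqref{bila} in general.

There are $O(\theta^{-2})$ sets $\kappa$, and $\sum_\kappa\|u_\kappa\|_{\ell^a}^a\leq\|u\|_{\ell^a}^a$. Hence $\sum_\kappa\|u_\kappa\|_{\ell^a}^2\les\theta^{\frac4a-2}\|u\|_{\ell^a}^2$, and likewise for $v$. For step waves of unit $\ell^a$ norm, the left-hand side of \eqref{bil} is therefore $O(\theta^{\frac8a-3})$. We take $a=\frac{32}{15}$ and use \eqref{dec}. \qed

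\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainT}]
Let $J$ be an interval of length $T\leq1$. Let $c_T=c_T(\mu,\lambda_1,\lambda_2)$ be the best constant, over all such $J$, in
\[
\mu^{\frac12}\big(|\calI(1_JN_\mu,u,v)|+|\calI(1_J\overline{N_\mu},u,v)|\big)\leq c_T\|N_\mu\|_W\|u\|_{S_{\lambda_1}}\|v\|_{S_{\lambda_2}} .
\]
Multiplication by $1_J$ is bounded on $V^2$, and $\calI(\bar N,u,v)$ is the conjugate of $\calI(N,v,u)$. Bernstein's inequality and Proposition \ref{mainP} give
\begin{equation}\label{cT}
c_T\les T\mu^{\frac12}\min(\mu,\lambda')^{\frac32},\qquad c_T\les(\mu/\lambda)^{\frac14}(\lambda'/\lambda)^{\frac12}\quad\text{if }\mu\geq\mu_0 .
\end{equation}
Moreover $c_T=0$ unless $\mu\les\la\lambda\ra$ and one of $\la\lambda'\ra\approx\la\lambda\ra$, $\mu\approx\lambda$ holds.

Put $\rho=l+\frac12$. The assumption \eqref{range} says that $0\leq\rho\leq2s$ and $|s-\rho|<\frac12$. The Sobolev weights in the two equations produce the factor
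\[
\mathfrak w=\mu^{-\rho}\la\lambda\ra^s\la\lambda'\ra^{-s}+\mu^\rho\la\lambda\ra^{-s}\la\lambda'\ra^{-s},
\]
and $\mathfrak w\les(\la\lambda\ra/\la\lambda'\ra)^{|s-\rho|}$ whenever $c_T\neq0$. Consider the form on nonnegative sequences
\[
\mathcal T_T(a,b,b')=\sum_{\mu,\lambda_1,\lambda_2}\mathfrak w\,c_T\,a_\mu b_{\lambda_1}b'_{\lambda_2}.
\]
By the first bound in \eqref{cT}, the terms with a fixed $\mu$ have norm $O_\mu(T)$ on $\ell^2\times\ell^2\times\ell^2$. For $\mu\geq\mu_0$ we use the second bound. We sum a geometric series in the smallest frequency and apply the Cauchy--Schwarz inequality in the other two. Thus $\mathcal T_T$ is bounded uniformly in $T\leq1$. Furthermore,
\begin{equation}\label{small}
\text{if one argument of $\mathcal T_T$ is fixed, its norm in the other two tends to $0$ as $T\to0$.}
\end{equation}
Indeed, we may assume that the fixed sequence is finitely supported. The terms with $\mu>M$ then have norm $o(1)$ as $M\to\infty$, uniformly in $T$, and the others have norm $O_M(T)$.

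Take $J=[0,T)$. For $U=(u,N)$ and $U'=(u',N')$ define
\[
\calB_T(U,U')=\Big(-i\calR\big(1_J(\Re N)u'\big),\ i\int_0^te^{-i(t-t')\Lambda}1_J\Lambda^{-1}\Delta(u\overline{u'})\,dt'\Big),
\]
at first for finite sums of dyadic pieces. We estimate the first component by \eqref{lin2}. The $W$ norm of a dyadic piece of the second component is estimated by duality, testing against step profiles supported in $J$ with $\ell^2$ norm $1$. In both cases the result is controlled by $\mathcal T_T$, applied to the weighted dyadic norms of the inputs and of the test functions. Therefore $\calB_T$ extends to a bilinear map on $Z^{s,l}$ that is bounded uniformly in $T$. By \eqref{small}, the operator norms of $\calB_T(U,\cdot)$ and $\calB_T(\cdot,U)$ tend to $0$ as $T\to0$, for each fixed $U\in Z^{s,l}$.

On $[0,T]$, the system \eqref{Z2} is solved by a fixed point of
\begin{equation}\label{fp}
U=U^0+\calL_TU+\calB_T(U,U).
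\end{equation}
Here $U^0$ is the free evolution of the data, which is controlled by \eqref{lin1}. The operator $\calL_T$ comes from the last term in \eqref{Z2} and has norm $O(T)$. Fix $U^0$, choose $r$ small in terms of the norm of $\calB_T$, and then choose $T$ small. The right-hand side of \eqref{fp} is a contraction on the ball of radius $r$ about $U^0$. This remains true if the data are perturbed by a small multiple of $r$. We obtain existence and Lipschitz dependence.

For uniqueness, let $U,U'\in Z^{s,l}$ solve the system on $[0,T]$ with the same data. For $T'\leq T$, the function $X=\calL_{T'}(U-U')+\calB_{T'}(U,U)-\calB_{T'}(U',U')$ equals $U-U'$ on $[0,T']$. So $X=\calL_{T'}X+\calB_{T'}(U,X)+\calB_{T'}(X,U')$, which forces $X=0$ for small $T'$. The same argument applies at any initial time, and uniqueness follows by continuity.

Finally, $u^M=e^{it\Delta}u(0)-i\calR(1_J(P_{\leq M}n)u)$ converges to $u$ in $S^0$ as $M\to\infty$. This identifies the product $nu$ as stated. Since $n$ is real, it also gives
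\[
\|u^M(t)\|_{L^2}^2-\|u(0)\|_{L^2}^2=2\Im\int_0^t\!\!\int(P_{\leq M}n)\,u\,\overline{(u^M-u)}\,dx\,dt'\longrightarrow0,
\]
by the boundedness of $\mathcal T_T$ for $(s,l)=(0,-\frac12)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corK}]
We remove the free Klein--Gordon wave and then follow the iteration of \cite{CHT}. Write $n+i\la\nabla\ra^{-1}\partial_tn=N^f+N'$, where $N^f=e^{-it\la\nabla\ra}N^f(0)$ and
\[
(i\partial_t-\la\nabla\ra)N'=\la\nabla\ra^{-1}|u|^2,\qquad N'(0)=0 .
\]
Since $\la\nabla\ra-\Lambda$ is bounded, $\|1_JN^f_\mu\|_W\les\|N^f_\mu(0)\|_{L^2}$ for every interval $J$ of length at most $1$. By \eqref{small}, there is $T_0>0$ such that $u\mapsto\calR(1_J(\Re N^f)u)$ has norm at most $\frac12$ on $S^0$ whenever $|J|\leq T_0$. This holds regardless of the position of $J$, and also for nearby data.

On an interval $J$ of length $T$, the inequalities of H\"older and Sobolev give
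\[
\|N'u\|_{L^{8/5}_tL^{4/3}_x}\leq T^{\frac14}\|N'\|_{L^\infty_tL^2_x}\|u\|_{L^{8/3}_tL^4_x},\qquad\|\la\nabla\ra^{-1}|u|^2\|_{L^1_tL^2_x}\les T^{\frac34}\|u\|_{L^8_tL^{12/5}_x}^2 .
\]
By Littlewood--Paley theory and \eqref{lin1}, $S^0$ controls both norms of $u$, and $\calR$ maps $L^{8/5}_tL^{4/3}_x$ to $S^0$.

Let $A=1+\|u(0)\|_{L^2}$, and let $R$ be large in terms of $A$ and $T_0$. Whenever $\|N'(t_0)\|_{L^2}\leq2R$, these estimates give a contraction for $(u,N')$ in $S^0\times C(J;L^2)$ on $J=[t_0,t_0+cR^{-4}]$. Uniqueness, continuous dependence and conservation of $\|u\|_{L^2}$ follow as above. In each step $\|N'\|_{L^2}$ grows by $O(A^2R^{-3})$. It therefore takes time $\ges A^{-2}$, independently of $R$, for this norm to grow from $R$ to $2R$. Hence the solution is global.
\end{proof}

\section{Proof of Lemma \ref{cellL}}\label{last}

We normalize the three $\ell^2$ norms to be $1$ and put $\beta=\beta_1\beta_2\beta_3\les1$. It is enough to prove that
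\begin{equation}\label{goal}
|\calI(N,u,v)|\les\alpha^{\frac1{32}}+\alpha^{-6}\beta\qquad\text{for }0<\alpha\les1,
\end{equation}
since the choice $\alpha=\beta^{1/7}$ then gives \eqref{cell}.

We use the rescaling \eqref{sharp}. The Lebesgue space estimates of Lemma \ref{geoL} extend to step waves, with $\ell^2$ norms on the right-hand side. Indeed, a step wave is bounded pointwise by the square function of the free waves that form it. For the multilinear estimates we apply Khintchine's inequality, with an independent family of signs for each factor.

For fixed $x$, a lateral step wave agrees with a single free wave for all $t$. By Plancherel's theorem in $t$ and Minkowski's inequality, $\|\calE g(\cdot,x)\|_{L^2_t}\les\|g^*\|_{L^1(\S^2)}$. With $\mathsf U(y)=\|u^\sharp(\cdot,y)\|_{L^2_t}$ and $\mathsf V(y)=\|v^\sharp(\cdot,y)\|_{L^2_t}$, we thus have
\begin{equation}\label{sup}
|N^\sharp|\leq\beta_1,\qquad\mathsf U\les\beta_2,\qquad\mathsf V\les\beta_3 .
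\end{equation}
We treat $Q_\gamma N$ and $N-Q_\gamma N$ separately.

\subsection{Low modulation}
Let $u_j$ be obtained by restricting the profile of $u$ to $j\gamma\leq|\xi|^2<(j+1)\gamma$, and define $v_j$ likewise. Put $a_j=\|u_j\|_{\ell^2}$ and $b_j=\|v_j\|_{\ell^2}$, so that $\sum a_j^2=\sum b_j^2=1$. The steps are taken in a space variable, so the time frequencies of $u_j^\sharp$ and $v_j^\sharp$ lie in $[-j-1,-j]$. By Bernstein's inequality and orthogonality in $t$,
\begin{equation}\label{sq}
\sum_j|u_j^\sharp|^2\les\mathsf U^2\les\beta_2^2,\qquad\sum_j|v_j^\sharp|^2\les\beta_3^2 .
\end{equation}
The time frequencies of $(Q_\gamma N)^\sharp$ lie in an interval of length $O(1)$. So there is $j_0$ such that only the pairs $(u_j,v_{j'})$ with $|j'-j-j_0|\les1$ contribute to $\calI(Q_\gamma N,u,v)$; we write $j\sim j'$. After discarding the other pairs, we express $Q_\gamma N$ as an average of step waves with the same values as $N$. It remains to bound
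\[
\sum_{j\sim j'}\int|N^\sharp u_j^\sharp v_{j'}^\sharp|\,dt\,dy
\]
for such a step wave, which we again call $N$.

Where $|N^\sharp|\leq\alpha$, Lemma \ref{geoL}(ii) bounds the integrand by $O(\alpha a_jb_{j'})$. The $L^{19/20}$ estimate then bounds the integral over this set by $O(\alpha^{1/20}a_jb_{j'})$. The sum over $j\sim j'$ is $O(\alpha^{1/20})$.

The set where $|N^\sharp|>\alpha$ has measure $O(\alpha^{-6})$ by Lemma \ref{geoL}(i), and it does not depend on $j$. On it we sum before integrating. By \eqref{sup} and \eqref{sq}, its contribution is $O(\alpha^{-6}\beta)$.

\subsection{High modulation}
Let $\mathsf W(y)=\sup_t|(N-Q_\gamma N)^\sharp(t,y)|$. The remaining term is at most $\int\mathsf W\mathsf U\mathsf V\,dy$. We claim that
\begin{equation}\label{W}
\|\mathsf W\|_{L^\infty}\les\beta_1,\qquad\|\mathsf W\|_{L^2}\les1 .
\end{equation}
Let $J$ run over the rescaled time intervals of $N$, and let $N_J=\calW_\nu h_J$. Then
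\[
(N-Q_\gamma N)^\sharp=\sum_J\chi_J(t)N_J^\sharp,\qquad\chi_J=1_J-1_J*\varphi .
\]
We have $\sum_J|\chi_J|\les1$, which gives the first bound. Also $|\chi_J(t)|\les\sum_{t_*\in\partial J}\la t-t_*\ra^{-4}$. We use the Cauchy--Schwarz inequality, and then the fact that $N_J^\sharp$ has time frequencies in an interval of length $O(1)$:
\[
\mathsf W(y)^2\les\sum_J\sum_{t_*\in\partial J}\sup_t\frac{|N_J^\sharp(t,y)|^2}{\la t-t_*\ra^4}\les\sum_J\sum_{t_*\in\partial J}\int\frac{|N_J^\sharp(t,y)|^2}{\la t-t_*\ra^4}\,dt .
\]
Integrating in $y$ and applying Lemma \ref{geoL}(i) gives the second bound.

By \eqref{sup} and \eqref{W}, the set where $\mathsf W>\alpha$ contributes $O(\alpha^{-2}\beta)$. Let $\mathsf W_\alpha=\mathsf W1_{\{\mathsf W\leq\alpha\}}$, so that $\|\mathsf W_\alpha\|_{L^4}\les\alpha^{1/2}$.

In the notation of Lemma \ref{geoL}(iii), $\mathsf U^2=2\pi\int|U_\tau|^2d\tau$, and similarly for $\mathsf V$. Minkowski's inequality gives $\|\mathsf V\|_{L^4}\les1$. Split $U_\tau=U'_\tau+U''_\tau$, where $U'_\tau$ is the restriction of $U_\tau$ to the set $\{|U_\tau|\leq\alpha^{1/4}a_\tau\}$. The $L^{7/4}$ and $L^4$ estimates of that lemma imply
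\[
\|U'_\tau V_{\tau'}\|_{L^2}^2\les\alpha^{\frac1{16}}a_\tau^2b_{\tau'}^2,\qquad\|U''_\tau\|_{L^2}^2\les\alpha^{-\frac12}a_\tau^2 .
\]
We integrate in $\tau$ and $\tau'$. This gives $\mathsf U\leq\mathsf U'+\mathsf U''$, with $\|\mathsf U'\mathsf V\|_{L^2}\les\alpha^{1/32}$ and $\|\mathsf U''\|_{L^2}\les\alpha^{-1/4}$. Therefore
\[
\int\mathsf W_\alpha\mathsf U\mathsf V\,dy\leq\|\mathsf W\|_{L^2}\|\mathsf U'\mathsf V\|_{L^2}+\|\mathsf W_\alpha\|_{L^4}\|\mathsf U''\|_{L^2}\|\mathsf V\|_{L^4}\les\alpha^{\frac1{32}}+\alpha^{\frac14}.
\]
Together with the low modulation bound, this proves \eqref{goal}. \qed

\end{document}
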